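\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bL{\mathbb{L}}
\newcommand\bE{\mathbb{E}}
\newcommand\bT{\mathbb{T}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\m{\mathfrak{m}}
\newcommand\g{\mathfrak{g}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fp{\mathfrak{p}}
\renewcommand\H{\mathrm{H}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\tr{\mathrm{tr}}
\newcommand\inv{\mathrm{inv}}
\newcommand\dlog{d\log}
\newcommand\ten{\otimes}
\newcommand\pd{\partial}
\newcommand\eps{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
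\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We construct an action functional on Tate-weighted Galois cochains of a global field whose critical points are exactly the cocycles. It is given by a closed formula over $\Z_p$, in any rank and for any residual representation, so weighted Galois deformation rings are Jacobian rings.

When the field contains the $q$th roots of unity, for $q$ a power of an odd prime, we remove the weights in rank two. To any prescribed order, a nearly ordinary deformation ring is then cut out by gluing equations of Thurston's type. These satisfy the Neumann--Zagier relations modulo $q$, with the Hilbert symbol as the intersection form on the cusps. For unramified, geometrically irreducible representations of function fields, the deformation ring is exactly a local ring of Nahm's equations, for an integer matrix which is symmetric modulo $q$.
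\end{abstract}

\title[An integral action principle for Galois representations]{An integral action principle for Galois representations, and gluing equations for their deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In \cite{Kim1}, Kim proposed treating Galois representations as the classical solutions of a gauge theory on an arithmetic $3$-manifold, and asked for an action principle which cuts them out. The Chern--Simons functional of \cite{Kim2} cannot play this role, because it is defined only on the solutions. Pridham \cite{Pri} constructed the geometric structure which such a principle predicts: once the coefficients are graded to absorb Tate twists, derived moduli stacks of Galois representations with Lagrangian local conditions are $(-1)$-shifted symplectic. Local potentials then exist by the Darboux theorems of \cite{BG,BBJ}.

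That theory has coefficients in a field of characteristic $0$, so it does not describe deformation rings over $\Z_p$ or their reductions modulo $p$. The restriction is a serious one. Darboux theorems rely on the Poincar\'e lemma, and the simplest symplectic form of gauge theory, $\dlog x\wedge\dlog y$, is not exact in characteristic $p$. The aim of this paper is to establish the action principle integrally. We do so in two ways, with and without weights.

Section \ref{dualsn} sets up a cochain model for Poitou--Tate duality, with an integral $\int$ on $3$-cochains. In Section \ref{actionsn}, a \emph{connection} is an arbitrary continuous matrix-valued $1$-cochain $\alpha$ lifting a residual representation, subject only to boundary conditions. Its entries lie in a graded ring, and the Galois group acts in weight $r$ by the $r$th power of the cyclotomic character. Writing $E$ for the Euler derivation of the grading and $\kappa_\alpha$ for the failure of $\alpha$ to be a cocycle, the action is the weight $1$ part of
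\[
 \int \tr\big(E(\alpha)\alpha^{-1}\cup\kappa_\alpha\big).
\]
Theorem \ref{ELthm} shows that for a generic choice of $\int$, \emph{a connection is a critical point of the action if and only if it is a cocycle}. Nothing is assumed about the rank, the residual image or the local deformation rings, and $p=2$ is allowed when there are no real places. Corollary \ref{jaccor} deduces that the weighted deformation ring is the Jacobian ring of a single function with integral coefficients. The construction works because $E$ provides primitives for forms of weight $1$ without introducing denominators. In the language of \cite{Beh}, we are contracting an almost closed $1$-form with the Euler vector field; zero loci of general almost closed forms need not be critical loci \cite{PT}.

Section \ref{gluesn} treats the usual, unweighted, deformation rings. Let $q$ be a power of an odd prime $p$, let $F$ be a global field containing $\mu_q$ with $r_2$ complex places, and let $R$ be a nearly ordinary deformation ring in rank two, with maximal ideal $\m$. Such rings have long been compared with deformation spaces of hyperbolic structures (see \cite{Mor}), which Thurston \cite{Thu} described by equations in the shapes of ideal tetrahedra. Theorem \ref{NZthm} says that for every $M$, the quotient $R/\m^M$ is cut out by $N-r_2$ equations
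\[
 \prod_{j=1}^N z_j^{a_{ij}}(1-z_j)^{b_{ij}}=1,
\]
and that the squares of the local characters are monomials of the same form. Moreover \emph{the exponents satisfy the symplectic relations of Neumann and Zagier} \cite{NZ} \emph{modulo $q$, with Hilbert symbols in place of intersection numbers on the cusps}.

The proof uses Ptolemy coordinates and their $2$-form, which we take from \cite{Neu,FG,GTZ}. The difficulty is that there is no manifold to triangulate, only a homology class modulo $q$. Products of shapes around edges therefore need not be trivial, and the equations have to be found in another way. We choose them by symplectic linear algebra, and show that they suffice by identifying the Neumann--Zagier form with the Poitou--Tate pairing between tangent vectors and obstructions.

Section \ref{nahmsn} gives two consequences. The first is a reciprocity law in $K_2$ for the local characters. The second is that after an analogue of Dehn filling, the equations take Nahm's form, so modulo $q$ they are the Euler--Lagrange equations of a sum of dilogarithms (Corollary \ref{nahmcor}). For unramified deformations over function fields this presentation is exact over the coefficient ring, with no truncation (Example \ref{ffex}).

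These results concern the classical theory, and they stop short of the rest of Kim's programme. We do not quantise either action or relate it to $L$-values, and the unweighted results are proved only in rank two and in the presence of roots of unity.

\tableofcontents

\smallskip\paragraph{\it Notation and terminology}

We fix a global field $F$, a prime $p$ invertible in $F$, and a finite set $S$ of non-Archimedean places containing those dividing $p$. If $p=2$ we assume that $F$ has no real places, and if $S$ is empty we assume that the function field $F$ has positive genus. We write $G$ for the Galois group of the maximal extension of $F$ unramified at all non-Archimedean places outside $S$. For $v\in S$, the absolute Galois group of $F_v$ is $G_v$, and we fix a decomposition map $G_v\to G$.

The ring $\cO$ is the ring of integers of a finite extension of $\Q_p$, with uniformiser $\varpi$ and residue field $k$. An \emph{Artin ring} is a finite local $\cO$-algebra $A$ with residue field $k$, and its maximal ideal is $\m_A$. Cochains are always continuous. For a cochain $x$ and a simplex with vertices $0,\ldots,n$, the value of $x$ on the face with vertices $i,j,\ldots$ is written $x_{ij\ldots}$.

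\section{Cochains and duality}\label{dualsn}

\subsection{A model with boundary}

We need a model for $BG$ which contains the spaces $BG_v$ as disjoint subspaces.

\begin{definition}\label{Bdef}
Let $B$ be the profinite simplicial set whose $n$-simplices consist of
\begin{enumerate}
\item colours $c_0,\ldots,c_n\in S\sqcup\{*\}$;
\item elements $g_{ij}\in G$ with $g_{ij}g_{jl}=g_{il}$;
\item for each $v\in S$, lifts to $G_v$ of those $g_{ij}$ for which $c_i=c_j=v$, satisfying the same relation.
\end{enumerate}
Let $B_v\cong BG_v$ and $B_*\cong BG$ consist of the simplices with all colours $v$ and $*$ respectively, and set $\pd B:=\coprod_{v\in S}B_v$.
\end{definition}

Recolouring an initial segment of the vertices by $*$ gives a simplicial deformation retraction of $B$ onto $B_*$, compatible with the projection to $BG$. Thus $B$ has the same cohomology as $G$ with coefficients in any finite $G$-module.

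\begin{definition}
Given a finite $\cO[G]$-module $V$ with $G_v$-submodules $V_v^+$, let $C^\bullet(V,V^+)$ be the complex of $V$-valued cochains on $B$ which take values in $V_v^+$ on $B_v$. Write $\H^i(V,V^+)$ for its cohomology, and $C_c^\bullet(V)$, $\H^i_c(V)$ when all the $V_v^+$ are $0$.
\end{definition}

Restriction of cochains to $\pd B$ is surjective, so $C^\bullet(V,V^+)$ is the homotopy fibre of $\mathbf{R}\Gamma(G,V)\to\bigoplus_v\mathbf{R}\Gamma(G_v,V/V_v^+)$. It is therefore a Selmer complex with Greenberg's local conditions.

We use Poitou--Tate duality in the following form (\cite[\S\S 5.4, 6.3]{Nek}; for function fields, combine \cite[\S II.3]{Mil} with local duality). The groups $\H^i(V,V^+)$ are finite and vanish for $i>3$. There is a trace isomorphism $\H^3_c(\cO(1))\cong\cO$, which restricts on each $\H^2(G_v,\cO(1))$ to the local invariant $\inv_v$. For a $k[G]$-module $V$, cup product gives perfect pairings
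\begin{equation}\label{PTeq}
 \H^i(V,V^+)\times\H^{3-i}\big(V^*(1),(V^+)^\perp\big)\to\H^3_c(k(1))\cong k,
\end{equation}
and these are graded-commutative.

\subsection{Integrals}

\begin{definition}
An \emph{integral} is an $\cO$-linear map $\int\colon C^3_c(\cO(1))\to\cO$ which agrees with the trace on cocycles.
\end{definition}

Integrals exist. Indeed, the quotient of $C^3_c(\cO(1))$ by its cocycles is the module of $4$-cocycles. That module is complete and torsion-free, hence the completion of a free module, so the quotient map splits. The set of integrals is compact in the topology of pointwise convergence.

For a finite $\cO$-module $U$ with trivial action we have $C^3_c(U(1))=C^3_c(\cO(1))\ten U$. An integral thus gives maps $\int\colon C^3_c(U(1))\to U$, natural in $U$ and zero on coboundaries.

\section{The weighted action}\label{actionsn}

Fix a continuous representation $\bar\rho\colon G\to\GL_n(k)$. In this section, $\g$ denotes $M_n(k)$ with the adjoint action and the trace form.

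\subsection{Connections}

The following coefficient rings are integral, infinitesimal analogues of the weighted algebras of \cite{Pri}.

\begin{definition}
A \emph{weighted Artin ring} is an Artin ring with a grading $A=\bigoplus_{r\in\Z}A_r$ as an $\cO$-algebra. We let $G$ act on $A_r$ by the $r$th power of the cyclotomic character, and write the action as $a\mapsto{}^ga$. The \emph{Euler derivation} $E$ acts on $A_r$ as multiplication by $r$.
\end{definition}

Elements of non-zero weight are nilpotent, so $E(A)\subset\m_A$.

\begin{definition}\label{bdydef}
A \emph{boundary condition} consists of $\cO$-submodules $\fl_{v,r}\subset M_n(\cO)$, for $v\in S$ and $r\in\Z$, such that
\[
 1\in\fl_{v,0},\qquad \fl_{v,r}\fl_{v,s}\subset\fl_{v,r+s},\qquad \fl_{v,1-r}=\fl_{v,r}^\perp,
\]
and such that $\bar\rho(G_v)\subset\fl_{v,0}\ten k$. We set $\fl_v(A):=\bigoplus_r\fl_{v,r}\ten A_r$, and write $C^\bullet_r$ and $\H^i_r$ for the complex $C^\bullet(\g(r),\fl_{\bullet,r}\ten k(r))$ and its cohomology.
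\end{definition}

Thus $\fl_v(A)$ is a subring of $M_n(A)$ stable under $G$ and $E$, and traces of its elements have no component of weight $1$. By \eqref{PTeq}, the spaces $\H^1_r$ and $\H^2_{1-r}$ are dual.

\begin{example}\label{bdyex}
Take a flag in $\cO^n$ whose reduction is stable under $G_v$. Let $\fp_v\subset M_n(\cO)$ be its stabiliser, and $\fn_v=\fp_v^\perp$ the nilradical. Then
\[
 \fl_{v,r}:=\begin{cases}\fp_v & r=0\text{ or }r\ge2,\\ \fn_v & r=1\text{ or }r\le-1\end{cases}
\]
is a boundary condition. The trivial flag is allowed, so every $\bar\rho$ admits a boundary condition.
\end{example}

\begin{definition}
A \emph{connection} over a weighted Artin ring $A$ is a continuous map $\alpha\colon B_1\to\GL_n(A)$ such that $\alpha_{01}$ reduces to $\bar\rho(g_{01})$, and such that $\alpha$ takes values in $\fl_v(A)$ on $B_v$. Its \emph{curvature} is
\[
 \kappa_{012}:=\alpha_{01}\cdot{}^{g_{01}}\alpha_{12}\cdot\alpha_{02}^{-1}-1,
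\]
and $\alpha$ is \emph{flat} if $\kappa=0$.
\end{definition}

A flat connection amounts to a cocycle $\rho\colon G\to\GL_n(A)$ lifting $\bar\rho$, together with matrices $t_v\equiv1$ modulo $\m_A$ for which $t_v^{-1}\rho(g)\,{}^gt_v\in\fl_v(A)$ for all $g\in G_v$. Here $t_v$ is the value on the edge with colours $(*,v)$ and label $1$. The gauge group consists of the elements of $\GL_n(A)\times\prod_v\fl_v(A)^\times$ congruent to $1$, and we write $\mathrm{Def}(A)$ for the set of its orbits on flat connections.

For Example \ref{bdyex} and $A$ concentrated in weight $0$, this is the set of deformations of $\bar\rho$ together with its local flags. Trivial flags give Mazur's deformation functor \cite{Maz}, and complete flags give the nearly ordinary functor.

\subsection{The action and its first variation}

Given a connection $\alpha$, put $T_{ij}(x):=\alpha_{ij}\cdot{}^{g_{ij}}x\cdot\alpha_{ij}^{-1}$. For $M_n(A)$-valued cochains $x,y$ of degrees $a,b$, and $u$ of degree $1$, set
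\[
 (x\cup y)_{0\ldots a+b}:=\tr\big(x_{0\ldots a}\,T_{0a}(y_{a\ldots a+b})\big),\qquad (d_\alpha u)_{012}:=u_{01}+T_{01}(u_{12})-u_{02}.
\]
If $x$ and $y$ take values in $\fl_v(A)$ on each $B_v$, then the weight $1$ part of $x\cup y$ lies in $C_c^{a+b}(A_1(1))$. When $a+b=3$, we write $\int x\cup y$ for the integral of that part.

\begin{definition}
The \emph{action} of a connection $\alpha$ is
\[
 \cS(\alpha):=\int\theta\cup\kappa\ \in A_1,\qquad\text{where }\theta_{01}:=E(\alpha_{01})\alpha_{01}^{-1}.
\]
We call $\alpha$ \emph{critical} if $\cS(\alpha')=\cS(\alpha)$ for every connection $\alpha'$ lifting $\alpha$ to $A[\eps]/(\eps^2)$, with $\eps$ of any weight.
\end{definition}

For $u\in C^1_r$ and $c\in C^2_{1-r}$, put
\[
 h_r(u,c):=r\int u\cup c+(1-r)\int c\cup u\ \in k.
\]
On cocycles the two integrals agree, so $h_r$ is the perfect pairing \eqref{PTeq} whatever the residue of $r$ modulo $p$. This is where it matters that the action has weight $1$.

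\begin{lemma}\label{varlemma}
Let $\alpha$ be a connection over $A$, and let $I$ be the ideal generated by the homogeneous components of the entries of $\kappa$. Take a lift $\alpha'=(1+\eps u)\alpha$ with $\eps$ of weight $r$, and write $\cS(\alpha')-\cS(\alpha)=\eps D$. Then $D\in I_{1-r}$.

If $\lambda\colon I/\m_AI\to k$ is linear and supported in weight $1-r$, then $\lambda(\kappa)\in C^2_{1-r}$ is a cocycle, and
\[
 \lambda(D)=h_r(\bar u,\lambda(\kappa)),
\]
where $\bar u\in C^1_r$ is the reduction of $u$.
\end{lemma}
\begin{proof}
Associativity of multiplication shows that $\kappa$ is a cocycle modulo $\m_AI$. If $\delta$ is a $G$-equivariant derivation and $x:=\delta(\alpha)\alpha^{-1}$, then differentiating the definition of curvature gives
\[
 \delta\kappa_{012}=(d_\alpha x)_{012}+(x_{01}+T_{01}x_{12})\kappa_{012}-\kappa_{012}x_{02}.
\]
The entries of $\theta$ lie in $\m_A$, so $E\kappa\equiv d_\alpha\theta$ modulo $\m_AI$. In the same way, the curvature of $\alpha'$ is $\kappa+d_\alpha(\eps u)$ modulo $\eps I$. We also have $\theta'=\theta+E(\eps u)+[\eps u,\theta]$. Any term of the variation involving both $\theta$ and $\kappa$ lies in $\eps\m_AI$, so
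\[
 \eps D\equiv\int E(\eps u)\cup\kappa+\int\theta\cup d_\alpha(\eps u)\pmod{\eps\m_AI}.
\]

Since $T_{01}T_{12}$ is the composite of $T_{02}$ with conjugation by $1+\kappa_{012}$, the Leibniz rule
\[
 d(\theta\cup\eps u)\equiv d_\alpha\theta\cup\eps u-\theta\cup d_\alpha(\eps u)
\]
holds modulo $\eps\m_AI$. The integral kills the left-hand side, and therefore
\[
 \eps D\equiv\int E(\eps u)\cup\kappa+\int E(\kappa)\cup\eps u\pmod{\eps\m_AI}.
\]
In particular $D\in I$. Finally, $E(\eps u)\equiv r\eps u$ modulo $\eps\m_A$, and $\lambda(E\kappa)=(1-r)\lambda(\kappa)$.
\end{proof}

\subsection{The Euler--Lagrange equation}

Duality makes $h_r$ non-degenerate on cohomology. To detect curvature which is exact but non-zero, we need the same property on cochains.

\begin{definition}
An integral is \emph{generic} if for every $r$ and every non-zero cocycle $c\in C^2_{1-r}$ there is $u\in C^1_r$ with $h_r(u,c)\ne0$.
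\end{definition}

\begin{lemma}\label{genlemma}
The generic integrals form a dense $G_\delta$ subset of the space of integrals.
\end{lemma}
\begin{proof}
There are countably many pairs $(r,c)$. By Baire's theorem, it suffices to show that for each pair the closed set where $h_r(-,c)=0$ has empty interior.

Given an $\cO$-linear map $\mu\colon C^4_c(\cO(1))\to\cO$, we may replace $\int$ by $\int+\mu\circ d$. This adds $\mu(\Phi(u))$ to $h_r(u,c)$, where
\[
 \Phi(u):=r\,du\cup c+(1-r)\,c\cup du\ \in C^4_c(k(1)).
\]
A basic neighbourhood of $\int$ constrains only the values on finitely many cochains, whose coboundaries lie in a direct summand of $C^4_c(\cO(1))$ of finite rank. If $\Phi$ has infinite-dimensional image, we can choose $\mu$ to kill that summand but not all the $\Phi(u)$. Then $\int$ and $\int+\mu\circ d$ both lie in the neighbourhood, and $h_r(-,c)$ cannot vanish for both.

It remains to show that the image is infinite-dimensional. Otherwise there is an open normal subgroup $U\subset G$ such that every $\Phi(u)$ is unchanged on multiplying the labels at a vertex of colour $*$ by an element of $U$. As $G$ is infinite, we can take $1\ne\gamma\in U$. Choose a triangle $\tau$ with $c(\tau)\ne0$, and assume that $r\ne0$ in $k$.

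Form a $4$-simplex $\sigma$ whose vertices $0,1$ have colour $*$ and whose face $234$ is $\tau$. The labels $g_{01}$ and $g_{12}$ can be chosen freely. Let $\sigma'$ be obtained by replacing $g_{01}$ with $\gamma g_{01}$. Choosing $g_{01}$ and then $g_{12}$ outside finite sets, we may assume that $g_{01}$ labels no other edge of $\sigma$ and no edge of $\sigma'$. If $u$ is supported on a small neighbourhood of the edge $01$ of $\sigma$, then $\Phi(u)(\sigma')=0$, while
\[
 \Phi(u)(\sigma)=r\,\tr\big(u_{01}T_{02}(c(\tau))\big).
\]
This is non-zero for a suitable value of $u_{01}$, a contradiction. If $r=0$ in $k$, then $1-r\ne0$, and the same argument applies with the two new vertices placed after $\tau$.
\end{proof}

\begin{theorem}\label{ELthm}
Take any $\bar\rho$, any boundary condition and a generic integral. Then a connection over a weighted Artin ring is critical for $\cS$ if and only if it is flat.
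\end{theorem}
\begin{proof}
If $\alpha$ is flat, then $I=0$ in Lemma \ref{varlemma}, so $\alpha$ is critical.

If $\alpha$ is not flat, then $I/\m_AI\ne0$, so it has a non-zero functional $\lambda$ supported in some weight $1-r$. The cocycle $\lambda(\kappa)$ is non-zero, because the components of $\kappa$ generate $I$. Genericity gives $\bar u\in C^1_r$ with $h_r(\bar u,\lambda(\kappa))\ne0$. Lift $\bar u$ to an $M_n(\cO)$-valued cochain $u$ with values in $\fl_{v,r}$ on $B_v$. By Lemma \ref{varlemma}, $\cS((1+\eps u)\alpha)\ne\cS(\alpha)$.
\end{proof}

\begin{example}
If $A=A_0\oplus A_1$, we can write $\alpha=(1+b)\alpha_0$ with $\alpha_0$ of weight $0$ and $b$ of weight $1$. Then $\cS(\alpha)=\int b\cup\kappa_{\alpha_0}$. This is a non-abelian BF action; an abelian version, defined on cohomology classes, appears in \cite{CK}.
\end{example}

\subsection{Deformation rings as Jacobian rings}

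Flat connections are compatible with fibre products of weighted Artin rings, and the gauge group is formally smooth. The tangent space of $\mathrm{Def}$ in weight $r$ is the finite-dimensional space $\H^1_r$. Schlessinger's construction \cite{Sch}, carried out with homogeneous ideals, therefore gives a hull $P/I$ for $\mathrm{Def}$. Here $P$ is the free pro-(weighted Artin ring) on variables $x_i$ of weights $r_i$, indexed by a homogeneous basis $\{u_i\}$ of $\bigoplus_r\H^1_r$, so that $\Hom(P,A)=\prod_i(\m_A)_{r_i}$. The ideal $I$ is closed and homogeneous.

Connections lift along all surjections, so we may lift the versal flat connection to a connection $\alpha$ over $P$.

\begin{corollary}\label{jaccor}
For any integral, $I$ is the closed ideal generated by the partial derivatives $\pd\cS(\alpha)/\pd x_i$ of the element $\cS(\alpha)\in P$ of weight $1$.
\end{corollary}
\begin{proof}
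The curvature of $\alpha$ has entries in $I$, and the proof of Lemma \ref{varlemma} applies to any homogeneous ideal with this property. Thus the derivatives lie in $I$. By Nakayama's lemma, it suffices to show that they are not all killed by a non-zero continuous homogeneous functional $\lambda\colon I/\m_PI\to k$.

Suppose that $\lambda(\kappa)$ were a coboundary. Then we could correct $\alpha$ to a flat connection over $P/\ker\lambda$, and versality would give a section of $P/\ker\lambda\to P/I$. That is impossible, since this map is bijective on tangent spaces but not injective. Hence $\lambda(\kappa)$ has non-zero class in some $\H^2_{1-r}$. For $r_i=r$, we have $\lambda(\pd\cS(\alpha)/\pd x_i)=h_r(u_i,\lambda(\kappa))$, and by \eqref{PTeq} one of these is non-zero.
\end{proof}

\begin{remark}
Setting the variables of non-zero weight to $0$ recovers the classical deformation ring. We do not assert that $\cS$ is invariant under gauge transformations involving non-zero weights. Since $\cS$ vanishes on flat connections, it also does not recover the invariants of \cite{Kim2}.
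\end{remark}

\section{Gluing equations}\label{gluesn}

From now on there are no weights. We assume that $p$ is odd and that $\mu_q\subset F$, for a power $q>1$ of $p$, and we fix an isomorphism $\mu_q\cong\Z/q$. Let $r_2$ be the number of complex places of $F$, so $r_2=0$ for function fields.

\subsection{Statement}

Let $\bar\rho\colon G\to\GL_2(k)$ be absolutely irreducible, and equipped with a $G_v$-stable line for each $v\in S$. A \emph{deformation} will mean a deformation of $\bar\rho$ together with these lines, whose determinant is the Teichm\"uller lift of $\det\bar\rho$. Let $(R,\m)$ be the universal deformation ring.

We now write $\g:=\mathfrak{sl}_2(k)$, with $\fb_v\subset\g$ the stabiliser of the line at $v$ and $\fn_v=\fb_v^\perp$ its nilradical. Tangent vectors to $R$ lie in $\H^1(\g,\fb)$ and obstructions in $\H^2(\g,\fb)$. Since $k(1)\cong k$, the latter is dual to $\H^1(\g,\fn)$.

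Let $\Lambda_v$ be the pro-$p$ completion of $F_v^\times$, and put $\Lambda:=\bigoplus_{v\in S}\Lambda_v$. Thus $\Lambda$ is the sum of $\Z_p^{2r_2+|S|}$ and $|S|$ finite cyclic groups, each of order divisible by $q$. The sum of the Hilbert symbols is a perfect alternating form $(-,-)$ on $\Lambda/q$, with values in $\Z/q$. By class field theory, the pro-$p$ parts of the characters acting on the universal lines define a homomorphism
\[
 \psi\colon\Lambda\to1+\m.
\]

For $e=(a,b)$ and $e'=(a',b')$ in $\Z^{2N}$, write
\[
 z^e:=\prod_{j=1}^Nz_j^{a_j}(1-z_j)^{b_j},\qquad\omega(e,e'):=\sum_{j=1}^N(a_jb'_j-b_ja'_j).
\]

\begin{theorem}\label{NZthm}
Let $M\ge2$. After replacing $\cO$ with a finite unramified extension, there are an integer $N$, a point $\bar z\in(k\setminus\{0,1\})^N$, vectors $e_1,\ldots,e_{N-r_2}\in\Z^{2N}$ and a map $h\colon\Lambda\to\Z^{2N}$ with the following properties.
\begin{enumerate}
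\item If $(R',\m')$ is the completed local ring at $\bar z$ of the $\cO$-scheme defined by the equations $z^{e_i}=1$, then $R'/\m'^M\cong R/\m^M$.
\item This isomorphism sends $z^{h(x)}$ to $\psi(x)^2$, for all $x\in\Lambda$.
\item Modulo $q$, and with a sign independent of $x,y\in\Lambda$, we have
\[
 \omega(e_i,e_j)\equiv0,\qquad\omega(e_i,h(x))\equiv0,\qquad\omega(h(x),h(y))\equiv\pm2(x,y).
\]
\end{enumerate}
\end{theorem}

For comparison, an ideal triangulation with $N$ tetrahedra and cusps of genera $g_v$ has $N-\sum_v(g_v-1)$ edges. Defining $2g_v$ to be the rank of $\Lambda_v/q$ gives $\sum_v(g_v-1)=r_2$.

The proof occupies the rest of this section. Throughout, Artin rings $A$ are assumed to satisfy $\m_A^M=0$, so $1+\m_A$ is killed by $p^M$.

\subsection{Tetrahedra and their shapes}

Choose compatible finite quotients $\Gamma$ of $G$ and $\Gamma_v$ of $G_v$ through which the universal deformation modulo $\m^M$ factors. We take $\Gamma_v$ large enough that the quotient $H_v:=\H_1(\Gamma_v,\Z_p)$ of $\Lambda_v$ surjects onto $\Lambda_v/p^Mq$, and we put $H:=\bigoplus_vH_v$.

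Apply Definition \ref{Bdef} to these finite groups and take the $6$-skeleton. Embedding the resulting polyhedral pair in a half-space and its boundary, and taking regular neighbourhoods, gives a homotopy equivalent pair $(W,\coprod_vW_v)$. Here $W$ is a compact triangulated manifold of dimension at least $6$, and the $W_v$ are disjoint connected subcomplexes which are codimension $0$ submanifolds of its boundary. Cohomology classes of degree at most $3$ on this pair inflate to $(B,\pd B)$, compatibly with cup products.

The trace is therefore represented by a relative cycle $\zeta\in C_3(W,\Z/q)$. Its boundary is $\sum_v\zeta_v$, where $\zeta_v$ is a $2$-cycle on $W_v$ representing $\inv_v$ up to a common sign. Let $\hat W$ be obtained by attaching a cone with apex $\infty_v$ to each $W_v$. Order the vertices, with the apices first. Then $\hat\zeta:=\zeta-\sum_v\infty_v*\zeta_v$ is a cycle on $\hat W$, and we write
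\[
 \hat\zeta\equiv\sigma_1+\ldots+\sigma_N\pmod q,
\]
where the $\sigma_j$ are tetrahedra, with repetitions allowed. Adding $q$ copies of each if necessary, we may assume that \emph{every} tetrahedron of $\hat W$ occurs.

A deformation over $A$ gives a rank $2$ local system on $W$, with a rank $1$ subsystem on each $W_v$. We regard that subsystem as the line at $\infty_v$. At each vertex of $W$, choose a line in the fibre of the residual local system. After enlarging $k$, we can do this one vertex at a time so that the lines at the two ends of every edge of $\hat W$ are distinct.

\begin{definition}
A \emph{decorated deformation} is a deformation together with lifts of the chosen lines at the vertices of $W$. On a tetrahedron $\sigma_j$, take generators $\nu_0,\ldots,\nu_3$ of the four lines and put $c_{ab}:=\det(\nu_a,\nu_b)$. The \emph{shape} of $\sigma_j$ is
\[
 z_j:=\frac{c_{03}c_{12}}{c_{02}c_{13}},\qquad\text{so that}\qquad 1-z_j=\frac{c_{01}c_{23}}{c_{02}c_{13}}.
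\]
\end{definition}

Both are units, and we write $\bar z_j$ for the residual shape. Every unit of $A$ is uniquely the product of a Teichm\"uller lift and an element of $1+\m_A$, which we call its principal part.

For a $\Z_p$-module $X$, write $\bT(X)$ for the functor $A\mapsto\Hom(X,1+\m_A)$. Let $\bL:=\Z_p^{2N}$, with basis $\mathsf z_j,\mathsf w_j$ and the form $\omega$. Sending $\mathsf z_j$ and $\mathsf w_j$ to the principal parts of $z_j$ and $1-z_j$ identifies the formal neighbourhood of $\bar z$ with a smooth subfunctor $Z\subset\bT(\bL)$. Its tangent space $L\subset\Hom(\bL,k)$ is a sum of one line in each of the $N$ planes, so it is Lagrangian.

\subsection{Ptolemy monomials}

Choose cocycles $a_v\in C^1(W_v,H_v)$ representing the tautological classes.

\begin{definition}
Let $\tilde\Pi$ be the direct sum of $H$ and the free $\Z_p$-module on the edges $[xy]$ of $\hat W$. On a simplex with ordered vertices $x_0,x_1,\ldots$, put $\mathsf c_{ij}:=[x_ix_j]$, except that when $x_0=\infty_v$ we put
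\[
 \mathsf c_{0j}:=[x_0x_j]+a_v(x_1x_j),\qquad\text{with } a_v(x_1x_1):=0.
\]
Define $\pi\colon\bL\to\tilde\Pi$ by the following formulae, evaluated on $\sigma_j$:
\[
 \pi(\mathsf z_j):=\mathsf c_{03}+\mathsf c_{12}-\mathsf c_{02}-\mathsf c_{13},\qquad\pi(\mathsf w_j):=\mathsf c_{01}+\mathsf c_{23}-\mathsf c_{02}-\mathsf c_{13}.
\]
Let $\Pi$ be the image of $\pi$.
\end{definition}

Given a decorated deformation, choose generators of the lines at the vertices of $W$. At each vertex $x$ of $W_v$, also choose a generator $\nu_x^\infty$ of the line at $\infty_v$, in such a way that $\nu^\infty_x=\psi(a_v(xy))\nu^\infty_y$ along edges, up to Teichm\"uller factors. Then $\psi$ and the principal parts of determinants define a homomorphism $\tilde\Pi\to1+\m_A$, whose composite with $\pi$ gives the shapes. The shapes therefore define a point of $Z\cap\bT(\Pi)$.

\begin{lemma}\label{gaugelemma}
The module $\Pi$ is a direct summand of $\tilde\Pi$, and $\Pi=\Pi_0\oplus H$ with $\Pi_0$ free. The homomorphisms out of $\tilde\Pi$ which kill $\Pi$ are those which kill $H$ and send $[xy]$ to $f_x+f_y$, for a unique function $f$ on the vertices of $\hat W$.
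\end{lemma}
\begin{proof}
Homomorphisms of that form clearly kill $\Pi$. Conversely, suppose that $\phi$ kills $\Pi$. As $p$ is odd, on each triangle there are unique $f_i$ with $\phi(\mathsf c_{ij})=f_i+f_j$. The vanishing of $\phi$ on $\Pi$ says that these agree on the faces of any tetrahedron. So for a vertex $x$ of $W$, the value $f_x$ is locally constant on the complement of the vertices in the link of $x$. That complement is connected, so $f_x$ is well defined.

At $\infty_v$ the link is $W_v$, and the same values trivialise $\phi\circ a_v$ on the complement of its vertices. This complement has the same fundamental group as $W_v$, so $\phi(H_v)=0$, and then $f_{\infty_v}$ is well defined too. Thus $\tilde\Pi/\Pi$ is freely generated by the vertices and $H\subset\Pi$, which gives the first statement.
\end{proof}

\begin{lemma}\label{devlemma}
Taking shapes gives a bijection from decorated deformations over $k[\eps]/(\eps^2)$ to $L\cap\Hom(\Pi,k)$.
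\end{lemma}
\begin{proof}
By Lemma \ref{gaugelemma}, an element of $\Hom(\Pi,k)$ extends to $\tilde\Pi$, uniquely up to rescaling generators. An extension gives first-order deformations of the local characters and of the residual determinants $c_{ab}$. The element lies in $L$ exactly when these satisfy the Pl\"ucker relation on every tetrahedron.

In that case, on each simplex of positive dimension the alternating matrix $(c_{ab})$ is the matrix of determinants of a family of vectors generating a free module of rank $2$. The module and the vectors are unique up to unique isomorphism. The modules therefore glue to a local system on the complement of the vertices in $\hat W$, with a flat line near each vertex. Every vertex other than an apex has simply connected link, so the local system extends over it. We obtain a local system on $W$ with lines along the $W_v$ and at the vertices, and this construction is inverse to taking shapes.
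\end{proof}

\begin{lemma}\label{formlemma}
In $\bigwedge^2(\tilde\Pi/q)$ we have
\[
 \sum_{j=1}^N\pi(\mathsf z_j)\wedge\pi(\mathsf w_j)=-\sum_{v\in S}(a_v\wedge a_v)(\zeta_v),
\]
where $\wedge$ on the right combines cup and exterior products. Hence the restriction of the symplectic form to $\Hom(\Pi,\Z/q)\subset\Hom(\bL,\Z/q)$ is
\[
 (\phi,\phi')\mapsto\pm2\sum_v\inv_v(\phi|_{H_v}\cup\phi'|_{H_v}).
\]
\end{lemma}
\begin{proof}
Define a $2$-cochain on $\hat W$ by $\Omega_{012}:=\mathsf c_{01}\wedge\mathsf c_{02}+\mathsf c_{02}\wedge\mathsf c_{12}+\mathsf c_{12}\wedge\mathsf c_{01}$. On a tetrahedron, write $X_1,X_2,X_3$ for $\mathsf c_{01}+\mathsf c_{23}$, $\mathsf c_{02}+\mathsf c_{13}$ and $\mathsf c_{03}+\mathsf c_{12}$. Then
\[
 \pi(\mathsf z)\wedge\pi(\mathsf w)=X_1\wedge X_2+X_2\wedge X_3+X_3\wedge X_1.
\]
Each of the twelve terms involves two edges of a single face. Collecting them by faces gives $-(d\Omega)_{0123}$ for a tetrahedron in $W$.

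If $x_0=\infty_v$, then $\mathsf c_{02}$ and $\mathsf c_{03}$ exceed the corresponding elements for the face $023$ by $a_v(x_1x_2)$. This contributes an extra term $(a_v\wedge(a_v+df))_{123}$, where $f(x):=[\infty_vx]$. Summing over the cycle $\hat\zeta$ removes $d\Omega$, and summing over $\zeta_v$ removes the term in $df$.
\end{proof}

\subsection{Choosing the equations}\label{choosesn}

We first remove the freedom in the decoration. Moving the lines at the $n$ vertices of $W$ gives, by Lemma \ref{devlemma}, an $n$-dimensional subspace of $\Hom(\Pi_0,k)$. Choose $n$ members of a basis of $\Pi_0$ which are independent as functions on this subspace, and let $\Pi_0'$ be the quotient of $\Pi_0$ by them. Put
\[
 \Pi':=\Pi'_0\oplus\Lambda,
\]
and lift $\bL\to\Pi'_0\oplus H$ to a map $\pi'\colon\bL\to\Pi'$. It is surjective by Nakayama's lemma.

On the Artin rings under consideration, $\bT(\Pi')$ is the subfunctor of $\bT(\Pi)$ on which the $n$ chosen monomials are $1$. By Hensel's lemma, every deformation $\rho$ has a unique decoration whose shapes lie in $\bT(\Pi')$. This defines a natural map
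\[
 \rho\mapsto\mathrm{sh}(\rho)\in Z\cap\bT(\Pi'),
\]
which is bijective on tangent spaces.

Identify $\bL/q$ with its dual by means of $\omega$, and consider the direct summands
\[
 Q:=\Hom(\Pi',\Z/q)\ \supset\ Q_0:=\Hom(\Pi'_0,\Z/q)
\]
of $\bL/q$. By Lemma \ref{formlemma}, $Q_0$ is the radical of $\omega|_Q$. The quotient $U:=Q/Q_0=\Hom(\Lambda,\Z/q)$ carries $\pm2$ times the form dual to the Hilbert symbol.

It follows that $\pi'$, applied to $Q\subset\bL/q$, kills $Q_0$ and sends the class $(x,-)\in U$ to $\pm2x\in\Lambda/q$. For $x$ in a minimal generating set of $\Lambda$, we can therefore choose $h(x)\in\bL$ with $\pi'h(x)=2x$ whose reduction lies in $Q$. Extending $h$ to all of $\Lambda$ by choosing expressions in the generators, we have
\begin{equation}\label{cuspeq}
 \pi'h(x)=2x,\qquad\omega(h(x),h(y))\equiv\pm2(x,y)\pmod q.
\end{equation}

Let $\bL_2\subset\bL$ be spanned by the $h(x)$ and by lifts of a basis of $\Pi'_0$. It is a direct summand which surjects onto $\Pi'$, with kernel $K\subset q\bL_2$ of rank $|S|$. Choose a complement $\bL_1$ to $\bL_2$ inside $\ker\pi'$. Then $\bL_1/q=Q^\perp$, and there is an orthogonal decomposition
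\[
 Q_0^\perp/Q_0=U\oplus U',\qquad U':=Q^\perp/Q_0,
\]
into free symplectic $\Z/q$-modules. A subscript $k$ will denote extension of scalars.

The image of $L\cap Q_{0,k}^\perp$ in $U_k\oplus U'_k$ is Lagrangian. It contains the image of $L\cap Q_k\cong\H^1(\g,\fb)$ in $U_k$. The latter image is Lagrangian in $U_k$, because the two maps in the exact sequence
\[
 \H^1(\g,\fb)\to\bigoplus_v\H^1(G_v,\fb_v/\fn_v)\to\H^2(\g,\fn)
\]
are dual to each other. The former image is therefore the sum of Lagrangians in $U_k$ and $U'_k$. Call the second of these $L'$.

Given a symplectic basis, any Lagrangian is transverse to one spanned by basis vectors. We can thus choose a Lagrangian summand $J/Q_0\subset U'$ transverse to $L'$. Since $J^\perp=Q+J$, this gives
\begin{equation}\label{tangenteq}
 L\cap J_k^\perp=L\cap Q_k.
\end{equation}

\begin{definition}
Lift $J$ to a direct summand $J_1$ of $\bL_1$, and set
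\[
 \bE:=J_1\oplus K,\qquad Y:=Z\cap\bT(\bL/\bE).
\]
\end{definition}

The module $U$ has rank $2r_2+2|S|$, so $J$ has rank $N-r_2-|S|$ and $\bE$ has rank $N-r_2$. Modulo $q$, the lattice $\bE$ is isotropic and orthogonal to every $h(x)$. Since $\bE\subset\ker\pi'$, the map $\mathrm{sh}$ takes values in $Y$, and by \eqref{tangenteq} it is still bijective on tangent spaces. It remains to compare obstructions.

\subsection{Cup products in terms of shapes}

Fix pairwise independent vectors $\nu_0,\ldots,\nu_3\in k^2$, and let $\fn_i\subset\g$ be the annihilator of $\nu_i$. For an alternating $\g$-valued $1$-cochain $\xi$ on the standard tetrahedron, put
\[
 \eta_{ij}:=\frac{\det(\nu_i,\xi_{ij}\nu_j)}{\det(\nu_i,\nu_j)},\qquad s(\xi):=(\eta_{03}+\eta_{12}-\eta_{02}-\eta_{13},\ \eta_{01}+\eta_{23}-\eta_{02}-\eta_{13}).
\]
If $b$ is a $0$-cochain, then $s(db)$ is the variation of $(\log z,\log(1-z))$ when each $\nu_i$ moves to $(1+\eps b_i)\nu_i$.

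Any three of the $\fn_i$ have direct sum $\g$. On a triangle $ijl$ we can therefore write $(d\xi)_{ijl}=X_i+X_j+X_l$ with $X_m\in\fn_m$, and define
\[
 \Theta_{ijl}:=\tr(X_ib_i)+\tr(X_jb_j)+\tr(X_lb_l).
\]

\begin{lemma}\label{locallemma}
We have $(d\Theta)_{0123}=\omega(s(db),s(\xi))$.
\end{lemma}
\begin{proof}
Both sides are linear in $\xi$ and alternating in the vertices, so we may assume that $\xi$ is supported on the edge $01$. If $\xi_{01}\in\fn_i$ for $i=0$ or $1$, then $s(\xi)=0$. In that case $\Theta$ is the coboundary of the cochain supported on the same edge with value $\tr(\xi_{01}b_i)$, so $d\Theta=0$ too.

For the remaining case, take $\nu_0=(1,0)$, $\nu_1=(0,1)$ and $\nu_j=(1,x_j)$ for $j=2,3$, with $\xi_{01}=\mathrm{diag}(-1,1)$. Then $s(\xi)=(0,1)$, so the right-hand side is the variation of $\log z$.

Let $n_i\in\fn_i$ be the map $y\mapsto\det(\nu_i,y)\nu_i$, and put $m_i:=\tr(n_ib_i)=\det(\nu_i,b_i\nu_i)$. We have $\xi_{01}=x_j^{-1}(n_j-n_0)-x_jn_1$, and hence
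\[
 \Theta_{01j}=x_j^{-1}(m_j-m_0)-x_jm_1.
\]
Up to scaling, the moved vectors are $(1,\eps m_0)$, $(-\eps m_1,1)$ and $(1,x_j+\eps m_j)$. With these representatives, $\Theta_{01j}$ is the variation of $\log(c_{0j}/c_{1j})$. So $(d\Theta)_{0123}=\Theta_{013}-\Theta_{012}$ is the variation of $\log z$.
\end{proof}

\begin{lemma}\label{obslemma}
Let $A'\to A$ be a surjection of Artin rings with kernel isomorphic to $k$, and let $\rho$ be a deformation over $A$. If $\mathrm{sh}(\rho)$ lifts to a point $t'\in Y(A')$, then $\rho$ lifts to $A'$.
\end{lemma}
\begin{proof}
Since $\bL/\bE\cong(\bL_1/J_1)\oplus\Pi'$, restricting $t'$ to $\Lambda\subset\Pi'$ lifts the local characters of $\rho$ to $A'$. Lift the parallel transport of $\rho$ along each edge of $W$, keeping the determinant fixed. On $W_v$, do so preserving a line on which the transport is flat, with holonomy the lifted character. The curvature of these lifts is a $\g$-valued $2$-cocycle $\kappa$ on $W$, with values in $\fn_v$ on $W_v$. Its class in $\H^2(\g,\fb)$ is the obstruction to lifting $\rho$.

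Every class in $\H^1(\g,\fb)$ is inflated from $W$, because $M\ge2$. The long exact sequence for $\fn\subset\fb$ then gives the same for $\H^1(\g,\fn)$. By \eqref{PTeq}, it suffices to prove that
\[
 \tr(\beta\cup\kappa)(\zeta)=0
\]
for every $\g$-valued $1$-cocycle $\beta$ on $W$ with values in $\fn_v$ on $W_v$.

Deforming the residual transport by $\beta$, while keeping the lines at the vertices fixed, gives a decorated first-order deformation. Let $s_\beta\in L$ be the variation of its shapes. It kills $H$, since the local characters do not move. Adding a coboundary to $\beta$ moves the lines at the vertices, and any such motion can be obtained, because $\fn_v$ moves every line other than its own. We may therefore assume that
\[
 s_\beta\in L\cap Q_{0,k}.
\]

Now lift the generators of the lines to $A'$. Determinants computed along edges by the lifted transport define a point $t\in\bT(\Pi)(A')$ over $\mathrm{sh}(\rho)$. Adjusting the lifted lines, we may assume that $t\in\bT(\Pi')(A')$.

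On each tetrahedron $\sigma_j$ of $W$, trivialise $\rho$ and lift the trivialisation at the vertices. The lifted transports become $1+\xi_{ab}$ with $d\xi=\kappa$, and we can write $\beta=db$ there. On a tetrahedron with apex $\infty_v$, do the same on its base, taking $\xi$ and $b$ with values in $\fn_v$. Then extend both by $0$ to the apex and the edges through it.

In these trivialisations, the cross-ratios of the lifted lines give a point $t''\in Z(A')$. By construction $t/t''$ is the vector $s_\xi\in\Hom(\bL,k)$ with components $s(\xi)$. Similarly, $s_\beta$ has components $s(db)$. Now $t'/t''\in L$, as both points lie in $Z$, and $t'/t\in J_k^\perp$, as both points kill $\bE$. The vector $s_\beta$ lies in $L$ and in $J_k$, so it is orthogonal to both ratios. Hence
\[
 \omega(s_\beta,s_\xi)=0.
\]

It remains to evaluate this pairing by Lemma \ref{locallemma}. On a triangle of $W$, the expression
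\[
 \Psi_{012}:=\Theta_{012}-\tr(b_0\kappa_{012})=\tr(X_1\beta_{01})+\tr(X_2\beta_{02})
\]
depends only on $\beta$ and $\kappa$, so it defines a global $2$-cochain. On each tetrahedron of $W$ we have $d\Theta=d\Psi+\tr(\beta\cup\kappa)$.

Extend $\Psi$ by $0$ to the triangles containing an apex. On such a triangle $d\xi$ lies in $\fn_v$, and $b$ vanishes at the apex, so $\Theta=0$. On the base of a tetrahedron with an apex, $\tr(b_0\kappa_{012})=0$ because both factors lie in $\fn_v$, so $\Theta=\Psi$. Thus $d\Theta=d\Psi$ on these tetrahedra. Summing over the cycle $\hat\zeta$ gives
\[
 \omega(s_\beta,s_\xi)=(d\Psi)(\hat\zeta)+\tr(\beta\cup\kappa)(\zeta)=\tr(\beta\cup\kappa)(\zeta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{NZthm}]
For a surjection $A'\to A$ as in Lemma \ref{obslemma}, the lifts of $\rho$ and of $\mathrm{sh}(\rho)$ are either both empty or torsors under the same tangent space. By induction on length, $\mathrm{sh}$ is thus a bijection from deformations over $A$ to $Y(A)$ whenever $\m_A^M=0$.

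Take a basis $e_1,\ldots,e_{N-r_2}$ of $\bE$. Replace each $e_i$ and each $h(x)$ by an integer vector which is congruent to it modulo $p^Mq$ and divisible by $|k|-1$. The congruence preserves the values of all points of $\bT(\bL)(A)$, and the divisibility makes each monomial $z^e$ equal to its principal part. So $Y(A)=\Hom(R',A)$, which proves (1). Statements (2) and (3) follow from \eqref{cuspeq} and the orthogonality properties of $\bE$.
\end{proof}

\section{Dilogarithmic potentials}\label{nahmsn}

We keep the hypotheses of Section \ref{gluesn}.

\subsection{A reciprocity law}

The following is the arithmetic counterpart of the $K_2$ property of the $A$-polynomial of a knot \cite{CCGLS}. For curves over algebraically closed fields, $K_2$-valued symplectic forms on deformation spaces were constructed by Pappas \cite{Pap}.

\begin{corollary}
Let $x_i,y_i\in\Lambda$ lift a symplectic basis of $\Lambda/q$. Then for every $M$,
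\[
 \sum_i\{\psi(x_i),\psi(y_i)\}=0\quad\text{in }K_2(R/\m^M)/q.
\]
\end{corollary}
\begin{proof}
We may take the unramified extension of $\cO$ to have degree prime to $p$, so by transfer it suffices to argue over that extension. A decoration of the universal deformation gives a homomorphism $\tilde\Pi\to(R/\m^M)^\times$. Apply it to the identity of Lemma \ref{formlemma}, and take symbols. Symbols involving Teichm\"uller lifts vanish modulo $q$, so the left-hand side becom $\sum_j\{z_j,1-z_j\}=0$. The right-hand side becomes $\pm2$ times the sum in the statement.
\end{proof}

\subsection{Dehn filling and Nahm's equations}

\begin{definition}
A \emph{filling} is a submodule $D\subset\Lambda$ such that $\Lambda/D$ is torsion-free and $D/q$ is Lagrangian in $\Lambda/q$. Write $R_D$ for the quotient of $R$ by the elements $\psi(x)-1$, for $x\in D$.
\end{definition}

Fillings always exist: the torsion of $\Lambda$ has isotropic image in $\Lambda/q$, and any Lagrangian summand containing that image lifts to a filling. When $S$ is empty, $R_D=R$.

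\begin{definition}
A \emph{Nahm ring of level $q$} is the completed local ring, at a point of $(k\setminus\{0,1\})^N$, of an $\cO$-scheme defined by equations
\begin{equation}\label{nahmeq}
 1-z_i=\varsigma_i\prod_{j=1}^Nz_j^{a_{ij}}\qquad(1\le i\le N),
\end{equation}
where the $\varsigma_i$ are roots of unity of order prime to $p$, and the integers $a_{ij}$ satisfy $a_{ij}\equiv a_{ji}\pmod q$.
\end{definition}

For a symmetric matrix, \eqref{nahmeq} is the exponential form of the equations for a critical point of
\[
 \sum_i\mathrm{Li}_2(z_i)+\tfrac12\sum_{i,j}a_{ij}\log z_i\log z_j+\sum_i\log\varsigma_i\log z_i;
\]
see \cite{Zag}. This function does not exist integrally, but the exponentials $Y_i:=\varsigma_i(1-z_i)^{-1}\prod_jz_j^{a_{ij}}$ of its logarithmic derivatives do. At level $q$ they satisfy the integrability condition $\sum_i\{z_i,Y_i\}=0$ in $K_2/q$, and it is in this sense that \eqref{nahmeq} is variational modulo $q$.

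\begin{corollary}\label{nahmcor}
For any filling $D$ and any $M$, after a finite unramified extension of $\cO$ there is a Nahm ring $(R',\m')$ of level $q$ with $R'/\m'^M\cong R_D/\m^M$.

If $R_D$ is finite and flat over $\cO$ and $R_D[1/p]$ is reduced, then after such an extension $R_D$ is itself a Nahm ring of level $q$.
\end{corollary}
\begin{proof}
In the notation of \S\ref{choosesn}, let $\tilde D\subset\bL_2$ be the preimage of $D$. It is a direct summand of rank $r_2+|S|$ which contains $K$ and lies in the span of the $h(x)$. By \eqref{cuspeq}, $\bE_D:=J_1\oplus\tilde D$ is a direct summand of $\bL$ which is Lagrangian modulo $q$. The proof of Theorem \ref{NZthm} identifies $\Hom(R_D,A)$ with the $A$-points of $Z\cap\bT(\bL/\bE_D)$, whenever $\m_A^M=0$.

We can choose one of $\mathsf z_j,\mathsf w_j$ for each $j$ so that the chosen vectors span a complement to $\bE_D$. The substitution $z_j\mapsto1/(1-z_j)$ replaces $(\mathsf z_j,\mathsf w_j)$ with $(-\mathsf w_j,\mathsf z_j-\mathsf w_j)$ and preserves $\omega$, so we may assume that $\mathsf z_j$ is always chosen. Then $\bE_D$ has a basis $\mathsf w_i-\sum_ja_{ij}\mathsf z_j$, and isotropy says that $(a_{ij})$ is symmetric modulo $q$. Approximating the $a_{ij}$ by integers and restoring the Teichm\"uller factors gives \eqref{nahmeq}.

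Now suppose that $R_D$ is finite and flat with reduced generic fibre. The Fitting ideal of $\Omega^1_{R_D/\cO}$ then contains $\m^c$ for some $c$, and $c$ is unaffected by unramified extension. Take $M$ large, and lift the shapes to a point $z\in R_D^N$, which solves \eqref{nahmeq} modulo $\m^M$. Differentials modulo $\m^{M-1}$ depend only on the ring modulo $\m^M$. The Jacobian determinant $\Delta$ of \eqref{nahmeq} at $z$ therefore generates the Fitting ideal modulo $\m^{M-1}$, and Nakayama's lemma gives $\m^c\subset(\Delta)$.

For $M\ge2c+2$, Newton's method yields an exact solution congruent to $z$ modulo $\m^2$, and hence a surjection $R'\to R_D$. If $M$ is so large that $\m^{M-1}$ vanishes in $R_D/\varpi$, then Nakayama's lemma shows that $R'/\varpi$ and $R_D/\varpi$ have the same finite length. The surjection is thus an isomorphism modulo $\varpi$, and so an isomorphism because $R_D$ is flat.
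\end{proof}

\begin{example}\label{ffex}
Let $F$ be the function field of a smooth projective geometrically connected curve $X$ of positive genus, over a finite field containing $\mu_q$. Take $S$ empty, and assume that $\bar\rho$ remains absolutely irreducible on the geometric fundamental group.

De Jong proved that in rank two, with $p$ odd, the ring $R$ is then finite and flat over $\cO$ \cite[Theorems 1.2 and 3.5]{dJ}. If $\rho$ is a point of $R[1/p]$, then $\mathrm{ad}^0\rho$ has no geometric invariants, and is pure of weight $0$ by \cite[Th\'eor\`eme VII.6]{Laf}. Its geometric $\H^1$ is therefore pure of weight $1$ \cite{Del}, and so has no Frobenius invariants. Thus the tangent space at $\rho$ vanishes, and $R[1/p]$ is reduced.

By Corollary \ref{nahmcor}, after an unramified extension of coefficients \emph{every such deformation ring is a Nahm ring of level $q$}.
\end{example}

\end{document}
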